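# Folding divergent orbits into compact ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapira constructed compact orbits of the diagonal group in the space of lattices that accumulate only on the orbit of $\mathbb Z^d$. We prove that every divergent orbit, in every arithmetic quotient, is a limit of compact orbits once finitely many Weyl translates are added. We also determine exactly which closed noncompact orbits have this property. For prime $d$, we determine completely a family of non-ergodic limits of periodic measures. All three results come from one construction, which closes up a simplex in a divergent orbit by reflecting it in its walls.

## 1. Introduction

Let $X_d=\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$, with Haar probability measure $m$, and let $A$ be the positive diagonal group. A compact orbit $Ax$ carries an invariant probability measure $\mu_{Ax}$. Convergence of measures is tested against compactly supported continuous functions. Let $\mathcal M_d$ be the closed set of limits of $\mu_{Ax_k}$ along sequences of distinct compact orbits.

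For closed sets, $F_k\to F$ means that every accumulation point of a sequence $x_k\in F_k$ lies in $F$, and that every point of $F$ is the limit of such a sequence. An orbit $Ay$ is *divergent* if $a\mapsto ay$ is proper.

### Previous results

- Shapira [Sh, Theorem 1.1], building on Cassels [Ca], found distinct compact orbits in $X_d$ whose accumulation points all lie in $A\mathbb Z^d$. Hence $0\in\mathcal M_d$. David and Shapira [DS1] gave further cubic families with escape of mass.
- Solan and Yifrach [SY] proved that $cm\in\mathcal M_d$ for $0<c\le1$. They also showed that any countable family of ergodic measures occurs with positive weights in some limit. For a single ergodic measure, their weight is at least
$$d\left(\frac{\lfloor d/2\rfloor}{4d^2(d^2-1)}\right)^{d-1}.\tag{1}$$
As they point out, their method gives no control over the remaining components.

To my knowledge, $A\mathbb Z^d$ was the only divergent limit set identified for $d\geq3$. For prime $d\ge3$, the multiples of $m$ were the only elements of $\mathcal M_d$ known exactly.

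### New results

Let $\mathbf G$ be a connected semisimple $\mathbb Q$-group, $G=\mathbf G(\mathbb R)$, and $\Gamma\subset \mathbf G(\mathbb Q)$ an arithmetic subgroup. Let $\mathbf A$ be a maximal $\mathbb R$-split torus, of dimension $r\ge1$. Put $A=\mathbf A(\mathbb R)^\circ$ and $W=N_G(A)/Z_G(A)$.

**Theorem A.** *Let $Ay\subset G/\Gamma$ be any divergent orbit, and let $\lambda_y$ be the image of Haar measure under $a\mapsto ay$. There are elements $n_1=1,\dots,n_J$ of $N_G(A)$, representing each element of $W$ equally often, an integer $q\geq1$, and $c>0$ with the following property. For large $k\in q\mathbb N$ there are points $x_k\to y$ with compact orbits such that*
$$Ax_k\longrightarrow\bigcup_{j}An_jy,\qquad(\log k)^r\mu_{Ax_k}\longrightarrow c\sum_j(n_j)_*\lambda_y .$$
*If $\mathbf G$ is $\mathbb Q$-split and almost simple, one can choose $x_k=g_k\Gamma$ so that, for infinitely many $k$, the splitting field of the $\mathbb Q$-torus $g_k^{-1}\mathbf Ag_k$ has Galois group $W$.*

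Shapira's theorem follows from the case $y=\mathbb Z^d$, where $An_jy=Ay$ for all $j$. In the locally symmetric space $K\backslash G/\Gamma$ the translates always coincide, so **every divergent maximal flat is a limit of compact flats**. The Galois statement shows that these orbits cannot be obtained by embedding Shapira's examples through proper split subgroups of full rank.

**Theorem B.** *Let $Ay\subset G/\Gamma$ be closed and noncompact. Let $Z$ be the centralizer in $G$ of $\mathrm{Stab}_A(y)$. The following are equivalent.*

1. *Some sequence of compact orbits converges to a finite union of closed orbits that contains $Ay$.*
2. *Some sequence of compact orbits converges to a finite union $\bigcup_jAn_jy$, with $n_j\in N_G(A)$ and $n_1=1$.*
3. *The orbit $Zy$ has finite volume.*

*In $X_d$ these conditions hold if and only if $Ay$ is divergent.*

The translates cannot be omitted in general: Proposition 4.1 gives a divergent orbit in $X_3$ that is not by itself a limit of compact orbits.

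For $\mathrm{SL}_d$, Section 2 produces a list of $J=2^{d-1}d!$ signed permutation matrices $n_j$ depending only on $d$. It contains the identity, and each permutation occurs $2^{d-1}$ times. Put $\mu^\natural=J^{-1}\sum_j(n_j)_*\mu$.

**Theorem C.** *Let $d\ge3$, and let $\mu$ be an $A$-invariant ergodic probability measure on $X_d$.*

*(a) If $d$ is prime, then $c\,\big(p\,\mu^\natural+(1-p)\,m\big)\in\mathcal M_d$ whenever*
$$0\le c\le d^{2-d},\qquad 0\le p\le (d-1)!\left(\frac{2}{d(d+3)}\right)^{d-1}.$$

*(b) For every $d\geq 3$, some element of $\mathcal M_d$ dominates $d!\,d^{2-2d}\mu^\natural$, and hence dominates $(2d^2)^{1-d}\mu$.*

Part (a) identifies the entire limit measure, for instance when $\mu$ is itself periodic. Part (b) improves (1) in every dimension. For $d=3$ it gives $1/324$ in place of $1/27648$.

We do not settle Shapira's question on escape of mass within a fixed number field. Nor do we settle the question in [SY] of whether a periodic measure can itself lie in $\mathcal M_d$.

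**Sources of ideas.** For $\mathrm{SL}_d$, the matrix $kh+E$ used below has characteristic polynomial $\prod_i(x-kh_i)-1$, as in [Ca, Sh]. The element $E$ is Kostant's cyclic element [Ko]. Identity (5) is of the kind underlying the affine Weyl group actions of Noumi and Yamada [NY]. Keeping periods short by congruence conditions, and selecting one orbit from an average by ergodicity, are ideas used in [SY]. Section 5 was also suggested by the equidistribution of divergent orbits in [DS2].

## 2. The folding theorem

Let $H\subset \mathrm{SL}_N(\mathbb R)$ be the real points of a connected $\mathbb R$-split semisimple group. Let $\mathfrak h$ be its Lie algebra, $\mathbf A$ a split maximal torus of dimension $r$, and $W$ the Weyl group. Write $\mathfrak a=\operatorname{Lie}A$ and $a(t)=\exp t$.

Let $\alpha_i$, $i\in I$, be the simple roots together with the negative of the highest root of each irreducible component. Let $s_i\in W$ be the corresponding reflections. Choose $e_i\in\mathfrak h_{\alpha_i}$ and $f_i\in\mathfrak h_{-\alpha_i}$ with $[e_i,f_i]=\alpha_i^\vee$. For $i\ne j$, the difference $\alpha_j-\alpha_i$ is neither zero nor a root, so $[f_i,e_j]=0$. Put
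$$E=\sum_{i\in I} e_i,\qquad \lceil t\rceil=\max_{i\in I}\alpha_i(t),\qquad\Delta=\{t\in\mathfrak a:\lceil t\rceil\le1\}.$$
In each component the $\alpha_i$ satisfy a linear relation with positive coefficients, unique up to scale. In particular $\lceil t\rceil\ge0$.

In each component, $\Delta$ is the image of the fundamental alcove under $t\mapsto\rho^\vee-(\text{Coxeter number})\,t$. Hence the reflections $\sigma_i(t)=s_it+\alpha_i^\vee$ in the walls of $\Delta$ generate an affine Weyl group $\widetilde W$ with fundamental domain $\Delta$. Its translations form a lattice $\Lambda_0$, and $\widetilde W/\Lambda_0=W$.

**Theorem 2.1.** *Put $J=2^r|W|$. There are $C>0$ and $n_1=1,\dots,n_J\in N_H(A)$, representing each element of $W$ exactly $2^r$ times, with the following property. For every large real $k$, with $L=\log k$, there are*

- *an element $g^{(k)}=1+O(1/k)$ of $H$,*
- *convex sets $D_j$ with $(L-C)\Delta\subset D_j\subset(L+C)\Delta$,*
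- *continuous maps $b_j:D_j\to H$ with $b_j(t)=1+O(e^{\lceil t\rceil-L})$,*

*such that the following holds. Let $H$ act continuously on a locally compact space, and let $y$ be a point fixed by $\exp(kf_i)$ for all $i\in I$. Then $x=g^{(k)}y$ has a compact $A$-orbit, and*
$$Ax=\bigcup_j\{n_jb_j(t)a(t)y:t\in D_j\},\tag{2}$$
$$\int f\,d\mu_{Ax}=\frac1{\sum_j\operatorname{vol}D_j}\sum_j\int_{D_j}f\big(n_jb_j(t)a(t)y\big)\,dt.\tag{3}$$

The data and the implied constants do not depend on $y$. The $b_j$ take values in a fixed compact subset of $H$.

*Proof.* Fix a regular $h\in\mathfrak a$ on which all roots take integer values. For $w\in W$ and $z\in[0,1]^I$, put
$$Y_w(z)=wh+\sum_iz_ie_i,\qquad X_w=wh+k^{-1}E.$$

**Step 1: diagonalization.** We claim that there is $\delta>0$ with the following property. If each component has a node with $z_i\le\delta$, then some $b=1+O(\max_i z_i)$ in $H$ conjugates $Y_w(z)$ into the open Weyl chamber of $wh$.

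The map $\Psi(b,\xi)=\operatorname{Ad}(b^{-1})\xi$, from $H\times\mathfrak a$ to $\mathfrak h$, is a submersion wherever $\xi$ is regular. Let $Z_0\subset[0,1]^I$ be the compact set of $z$ with a zero coordinate in each component.

For $z\in Z_0$, the $\alpha_i$ with $z_i\ne0$ are linearly independent, so they lie in a common positive system. Let $\mathfrak n$ be its nilpotent algebra. Since $wh$ is regular, $\operatorname{Ad}(\exp\mathfrak n)wh=wh+\mathfrak n$. Thus $Y_w(z)=\Psi(b,wh)$ for some $b$.

Finitely many bounded local sections of $\Psi$, with $\xi$ in the chamber of $wh$, therefore cover a neighbourhood of $Y_w(Z_0)$. Near $z=0$, use a smooth section through $(1,wh)$. Away from $z=0$, the claimed estimate only asserts boundedness. This proves the claim.

In particular, there is $g_w=1+O(1/k)$, continuous in $k$, such that $\xi_w=\operatorname{Ad}(g_w)X_w$ lies in the open chamber of $wh$. Set $g^{(k)}=g_{\mathrm{id}}$.

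**Step 2: control on the whole simplex.** Put $b_w(t)=a(t)g_wa(-t)$. We claim that, for every fixed $C$,
$$b_w(t)=1+O(e^{\lceil t\rceil-L})\qquad\text{for }t\in(L+C)\Delta.\tag{4}$$
Conjugating by bounded elements of $A$ reduces this to $t\in L\Delta$. For such $t$, put $\eta=e^{\lceil t\rceil-L}\in[1/k,1]$.

We have $\operatorname{Ad}(a(t))X_w=Y_w(z)$ with $z_i=e^{\alpha_i(t)-L}\le\eta$. Each component has a node with $\alpha_i(t)\le0$, and there $z_i\le1/k$. So Step 1 gives $b=1+O(\eta)$ conjugating $Y_w(z)$ into the chamber of $wh$. The element $b_w(t)$ conjugates $Y_w(z)$ to $\xi_w$. Conjugate elements of one open chamber are equal, so $b_w(t)=cb$ with $c\in Z_H(\xi_w)=\mathbf A(\mathbb R)$.

For a root $\alpha$, compare the diagonal matrix entries of $\operatorname{Ad}$ on the line $\mathfrak h_\alpha$. Conjugation by $a(t)$ does not change these entries, so
$$c^\alpha\operatorname{Ad}(b)_{\alpha\alpha}=\operatorname{Ad}(g_w)_{\alpha\alpha}=1+O(1/k).$$
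Hence $c^{-\alpha}=1+O(\eta)$ for every root $\alpha$, positive or negative. It follows that $\operatorname{Ad}(b_w(t))=1+O(\eta)$.

So $b_w(t)$ is bounded and lies within $O(\eta)$ of the finite centre of $H$. For a large constant $C_1$, the nearest central element is constant on the connected set $(L-C_1)\Delta$, and it equals $1$ at $t=0$. Outside that set, (4) only asserts boundedness. This proves (4).

**Step 3: crossing a wall.** Fix $i$ and $w$. Put $\ell=\alpha_i(wh)\in\mathbb Z$ and $u=\exp(k\ell f_i)$, so that $uy=y$. For any real $v$, the commutation relations give
$$\operatorname{Ad}(\exp vf_i)X_w=X_w-\frac vk\alpha_i^\vee+\Big(v\ell-\frac{v^2}k\Big)f_i .$$
Taking $v=k\ell$, we obtain
$$\operatorname{Ad}(u)X_w=X_{s_iw}.\tag{5}$$
Thus $\nu=g_{s_iw}ug_w^{-1}$ sends $\xi_w$ to $\xi_{s_iw}$. It therefore normalizes $A$ and represents $s_i$.

Choose $t\in L\Delta$ with $\alpha_i(t)=L$. Then
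$$a(L\alpha_i^\vee)\,\nu=a(t)\,\nu\, a(-t)=b_{s_iw}(t)\exp(\ell f_i)\,b_w(t)^{-1},$$
which is bounded by (4). Write $N_H(A)=A\rtimes\widehat W$ with $\widehat W$ finite. Then $\nu=a(-L\alpha_i^\vee+O(1))\,\hat s$ with $\hat s\in\widehat W$. By continuity, $\hat s$ does not depend on $k$.

For $\sigma\in\widetilde W$, write $\sigma^L(t)=L\sigma(t/L)$. We have shown that
$$a(t)\,\nu=\hat s\,a\big(\sigma_i^L(t)+\epsilon\big)\qquad\text{for all }t\in\mathfrak a,\tag{6}$$
where $\epsilon=O(1)$ does not depend on $t$.

**Step 4: closing up.** For each $\sigma\in\widetilde W$ fix a word $\sigma=\sigma_{i_1}\cdots\sigma_{i_p}$, empty if $\sigma=1$. Put $w=s_{i_p}\cdots s_{i_1}$. Apply Step 3 successively to $i_1,\dots,i_p$, starting from the identity of $W$. The resulting elements satisfy
$$\nu_p\cdots\nu_1=g_w\gamma g_{\mathrm{id}}^{-1}$$
for some $\gamma$ fixing $y$. Multiply on the left by $a(t)$, apply both sides to $x=g_{\mathrm{id}}y$, and use (6) $p$ times. This gives
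$$a\big(\sigma^L(t)+\epsilon_\sigma\big)x=n_\sigma b_w(t)a(t)y\qquad\text{for all }t\in\mathfrak a.\tag{7}$$
Here $\epsilon_\sigma=O_\sigma(1)$. The element $n_\sigma\in\widehat W$ is independent of $k$ and represents $w^{-1}$, the linear part of $\sigma$.

Suppose $\sigma$ is translation by $\lambda\in\Lambda_0$. Then $w=\mathrm{id}$, and $n_\sigma$ is a torsion element of $\mathbf A(\mathbb R)\cong(\mathbb R^\times)^r$, so $n_\sigma^2=1$. At $t=0$, (7) reads $a(L\lambda+\epsilon_\sigma)x=n_\sigma x$. Hence $a(2L\lambda+2\epsilon_\sigma)$ fixes $x$.

Apply this to a basis of $\Lambda_0$. We obtain a linear map $\Phi=1+O(1/L)$ of $\mathfrak a$ such that the lattice $\Phi(2L\Lambda_0)$ consists of periods of $x$. So $Ax$ is compact.

Choose representatives $\sigma$ of the $J$ cosets of $2\Lambda_0$ in $\widetilde W$, starting with $1$. The sets $\Phi(L\sigma\Delta)$ tile a fundamental domain for this lattice of periods. Define $D_\sigma$ by
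$$\sigma^L(D_\sigma)+\epsilon_\sigma=\Phi(L\sigma\Delta).$$
Then $D_\sigma$ is the image of $L\Delta$ under an affine map with linear part $1+O(1/L)$ and translation part $O(1)$. It therefore lies between $(L-C)\Delta$ and $(L+C)\Delta$ for a fixed $C$. Now (4) and (7) give the theorem. ∎

Suppose the space is $G/\Gamma$ with $H\subset G$. For $f\in C_c(G/\Gamma)$ put $f^\natural=J^{-1}\sum_jf\circ n_j$. The maps $b_j$ tend to $1$ uniformly on $(L-\sqrt L)\Delta$. So (3) and uniform continuity give
$$\int f\,d\mu_{Ax}=\frac1{\operatorname{vol}(L\Delta)}\int_{L\Delta}f^\natural(a(t)y)\,dt+o(1)\qquad(k\to\infty),\tag{8}$$
**uniformly** over all $y$ fixed by the elements $\exp(kf_i)$.

## 3. Proof of Theorem A

We use two known results.

- *Tomanov–Weiss* [TW, Theorem 1.1]. The orbit $Ag\Gamma$ is closed if and only if $g^{-1}\mathbf Ag$ is defined over $\mathbb Q$. It is divergent if and only if this torus is moreover $\mathbb Q$-split.
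- *Borel–Tits* [BT, Théorème 7.2]. A maximal $\mathbb Q$-split torus of $\mathbf G$ is a maximal torus of a connected $\mathbb Q$-split reductive subgroup $\mathbf H$ whose roots are the relative roots $\alpha$ for which $2\alpha$ is not a relative root.

Write $y=g\Gamma$. Translating by $g^{-1}$ and conjugating $\mathbf A$, we may assume $y=\Gamma$. Then $\mathbf A$ is a maximal $\mathbb Q$-split torus. The associated group $\mathbf H$ is semisimple and has Weyl group $W$.

Choose $e_i,f_i$ rational. There is $q$ such that $\exp(qf_i)\in\Gamma$ for all $i$. Theorem 2.1 applies for large $k\in q\mathbb N$ and gives $x_k=g^{(k)}y\to y$.

Suppose $n_jb_j(t)a(t)y$ lies in a given compact set. The $b_j$ are uniformly bounded and $Ay$ is divergent, so $t$ lies in a bounded set independent of $k$. Every bounded set is eventually contained in $D_j$, and $b_j\to1$ uniformly on it. Hence (2) gives
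$$Ax_k\to\bigcup_j n_jAy=\bigcup_jAn_jy.$$
Since $\sum_j\operatorname{vol}D_j\sim JL^r\operatorname{vol}\Delta$, formula (3) gives the convergence of measures, with $c=(J\operatorname{vol}\Delta)^{-1}$.

**The Galois group.** Now let $\mathbf G$ be $\mathbb Q$-split and almost simple, so that $\mathbf H=\mathbf G$. The torus in question is the centralizer of $h+k^{-1}E$. Since $\mathbf G$ is split, the Galois group of its splitting field embeds in $W$. The splitting field contains the eigenvalues $\alpha(\xi_{\mathrm{id}})$ of $\operatorname{ad}(h+k^{-1}E)$. So it suffices to choose $h$ such that $[\mathbb Q(\xi_{\mathrm{id}}):\mathbb Q]=|W|$ for infinitely many $k\in q\mathbb N$.

Let $P_1,\dots,P_r$ be rational homogeneous generators of the invariant polynomials on $\mathfrak h$. Their degrees satisfy $d_1\le\dots\le d_{r-1}<d_r$, where $d_r$ is the Coxeter number. The primitive relation $\sum c_i\alpha_i=0$ has $\sum c_i=d_r$. By torus invariance, $P_j(h+\sum z_ie_i)$ is a polynomial in $h$ and $\prod z_i^{c_i}$. Comparing degrees gives
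$$P_j(h+sE)=P_j(h)\quad(j<r),\qquad P_r(h+sE)=P_r(h)+s^{d_r}P_r(E).$$

By [Ko, §6], $E$ is regular semisimple. Hence $P_r(E)\ne0$. Moreover, any nonzero $\xi\in\mathfrak a_{\mathbb C}$ with $P_1(\xi)=\dots=P_{r-1}(\xi)=0$ is conjugate to a nonzero multiple of $E$, and so is regular.

Choose the regular integral element $h$ so that $(P_j(h))_{j<r}$ is a regular value of $(P_j)_{j<r}$ on $\mathfrak a_{\mathbb C}$. This is possible by generic smoothness and the Zariski density of the integral elements. Then the curve
$$\mathcal C=\{\xi\in\mathfrak a_{\mathbb C}:P_j(\xi)=P_j(h)\text{ for }j<r\}$$
is smooth. The homogenized equations define a projective curve that is also smooth at infinity, because the differentials $dP_j$ are independent at regular points. A smooth complete intersection curve is connected, so $\mathcal C$ is irreducible.

Thus $P_r:\mathcal C\to\mathbb A^1$ is a connected Galois cover with group $W$, unramified over $P_r(h)$. The cover $s\mapsto P_r(h)+s^{d_r}P_r(E)$ is totally ramified over that point. The two covers are therefore linearly disjoint. Their fibre product is a geometrically irreducible cover of the $s$-line of degree $|W|$, defined over $\mathbb Q$.

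By Hilbert's irreducibility theorem, the fibre over $s=1/k$ is irreducible over $\mathbb Q$ for infinitely many $k\in q\mathbb N$. This fibre contains $\xi_{\mathrm{id}}$. ∎

## 4. Proof of Theorem B

Again assume $y=\Gamma$. By [TW], $\mathbf A$ is a $\mathbb Q$-torus. Write it as an almost direct product $\mathbf T\mathbf S$, with $\mathbf T$ anisotropic and $\mathbf S$ split over $\mathbb Q$. Put $T=\mathbf T(\mathbb R)^\circ$ and $S=\mathbf S(\mathbb R)^\circ$.

The stabilizer $\Lambda=A\cap\Gamma$ is a cocompact lattice in $T$, and hence is Zariski dense in the $\mathbb R$-split torus $\mathbf T$. Since $Ay$ is noncompact, $\mathbf S\ne1$. We have $Z=\mathbf L(\mathbb R)$, where $\mathbf L=Z_{\mathbf G}(\mathbf T)$ is a connected reductive $\mathbb Q$-group. By [BH], condition 3 holds if and only if $\mathbf L$ has no nontrivial $\mathbb Q$-character.

**3 implies 2.** The torus $\mathbf L/[\mathbf L,\mathbf L]$ is $\mathbb Q$-anisotropic, so $\mathbf S$ lies in $\mathbf L'=[\mathbf L,\mathbf L]$. The central torus $\mathbf T$ meets $\mathbf L'$ in a finite group. By maximality of $\mathbf A$, the torus $\mathbf S$ is therefore a maximal $\mathbb R$-split torus of $\mathbf L'$.

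Apply Theorem A in the properly embedded orbit $\mathbf L'(\mathbb R)y$. It gives compact orbits $Sx_k\to\bigcup_jSn_jy$, where the $n_j$ normalize $S$ and centralize $T$. The group $\Lambda$ fixes $\mathbf L'(\mathbb R)y$ pointwise. Multiplying by a compact set that maps onto $T/\Lambda$, we see that $Ax_k$ is compact and tends to $\bigcup_jAn_jy$.

**2 implies 1.** Each $An_jy=n_jAy$ is closed.

**1 implies 3.** Let $F$ be the limit. Choose points $x_k=\exp(v_k)y$ on the compact orbits, with $v_k\to0$ in $\operatorname{Lie}G$. The closed orbit $Ay$ is embedded, and the other orbits in $F$ avoid a neighbourhood of $y$. So for small $v$,
$$\exp(v)y\in F\implies v\in\mathfrak a.\tag{9}$$

Suppose some $a\in\Lambda$ has $\operatorname{Ad}(a)v_k\ne v_k$ for infinitely many $k$. The map $\operatorname{Ad}(a)$ is diagonalizable with positive eigenvalues. After passing to a subsequence and possibly inverting $a$, the component $v_k^+$ of $v_k$ in the expanding subspace is nonzero.

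Fix a small $\delta>0$, and let $p_k\geq0$ be minimal with $\|\operatorname{Ad}(a)^{p_k}v_k^+\|\ge\delta$. A subsequence of $\operatorname{Ad}(a)^{p_k}v_k$ converges to a nonzero expanding vector $v$ of size $O(\delta)$. Along it, $a^{p_k}x_k\to\exp(v)y$. This contradicts (9).

Since $\Lambda$ is finitely generated, it follows that $l=\exp v_k\in Z$ for large $k$. The group $l^{-1}Al\subset Z$ meets $\Gamma$ cocompactly. A $\mathbb Q$-character $\chi$ of $\mathbf L$ has $|\chi|=1$ on $Z\cap\Gamma$, hence on $l^{-1}Al$, and hence on $A$. So $\chi$ is trivial on $\mathbf A$. Since $\mathbf A$ contains the maximal $\mathbb R$-split central torus of $\mathbf L$, we get $\chi=1$.

**The case of $X_d$.** If $Ay$ is divergent, then $\Lambda=1$ and condition 3 holds. Otherwise, the torus $\mathbf A$ identifies $\mathbb Q^d$ with a product $K_1\times\dots\times K_s$ of totally real fields, where $s\ge2$ and, say, $K_1\ne\mathbb Q$. Then $\Lambda$ contains an element $a=(u,1,\dots,1)$ with $u\ne1$. The group $\mathbf L$ preserves the image of $a-1$, which is the proper rational subspace $K_1$. The determinant on this subspace is a $\mathbb Q$-character of $\mathbf L$ that is nontrivial on $\mathbf A$. So condition 3 fails. ∎

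**Proposition 4.1.** *Let $\Omega=\mathbb Z^2+\mathbb Z(\frac15,\frac25)$ and $y=\sqrt5\,\Omega\oplus\mathbb Z\in X_3$. No sequence of compact orbits converges to the divergent orbit $Ay$.*

*Proof.* Suppose $Ax_k\to Ay$ with $Ax_k$ compact, $x_k=g_ky$ and $g_k\to1$. Put $v_k=g_k(0,0,1)=(\epsilon_1,\epsilon_2,1+o(1))$. Both $\epsilon_i$ tend to $0$, and they are nonzero because $Ax_k$ is compact. Pass to a subsequence along which their signs are constant and the line $\mathbb R(\epsilon_1,\epsilon_2)$ converges to a line $\mathcal L$.

Suppose $\mathcal L$ is not the first axis, so that $\epsilon_1/\epsilon_2\to\theta\in\mathbb R$. Put $a_k=\operatorname{diag}(1,|\epsilon_2|^{-1},|\epsilon_2|)$. Then $a_kv_k\to(0,\pm1,0)$. The projection of $a_kx_k$ along $a_kv_k$ to the $(1,3)$-plane converges to
$$\{(p-\theta q,\mp q):(p,q)\in\sqrt5\,\Omega\}.$$
So $a_kx_k$ is bounded, and its accumulation points lie in $Ay$. The projection of any lattice in $Ay$ to the $(1,3)$-plane is generated by vectors on the two axes. Therefore $\mathcal L$ contains a vector that forms a basis of $\Omega$ with $(1,0)$.

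In the same way, if $\mathcal L$ is not the second axis, it contains a vector that forms a basis of $\Omega$ with $(0,1)$. Since $(1,0)$ and $(0,1)$ do not form a basis of $\Omega$, the line $\mathcal L$ is neither axis, and both conclusions hold. As $\Omega$ has covolume $1/5$, its primitive vector on $\mathcal L$ must have the form $(\pm\frac15,\pm\frac15)$. No such vector lies in $\Omega$. ∎

## 5. Proof of Theorem C

Take $H=\mathrm{SL}_d(\mathbb R)$, $\alpha_i(t)=t_i-t_{i+1}$ and $f_i=E_{i+1,i}$, where $E_{ij}$ are the matrix units and indices are read modulo $d$. Take $h=\rho^\vee$, and let $\widehat W$ be the group of signed permutation matrices of determinant one. Theorem 2.1 then supplies the list $n_j$ used to define $\mu^\natural$. Put $u_{ij}(s)=1+sE_{ij}$.

Use the measure $d\tau_1\cdots d\tau_{d-1}$ on $\mathfrak a$, and let
$$P=\{\tau\in\mathfrak a:\tau_i-\tau_j\le1\text{ for all }i,j\}.$$
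This is a union of $d!$ alcoves and a fundamental domain for the root lattice. Therefore
$$\operatorname{vol}P=1,\qquad\operatorname{vol}\Delta=d^{d-1}/d!.$$

For a matrix $M$ with positive determinant, write $[M]=(\det M)^{-1/d}M\mathbb Z^d$. If $M$ is integral and $\det M$ divides $k$, then $M^{-1}u_{ij}(k)M$ is integral. So (8) applies to $[M]$ for every large multiple $k$ of $\det M$.

By the pointwise ergodic theorem, for $\mu$-almost every $z$,
$$\int_P\delta_{a(T\tau)z}\,d\tau\to\mu\qquad(T\to\infty).\tag{10}$$

### 5.1. Proof of (b)

Choose $z=g\mathbb Z^d$ satisfying (10). Let $M$ be an integer matrix nearest to $e^Tg$, and put $y=[M]$ and $k=\det M$. Then $y=(1+O(e^{-T}))z$ and $L=\log k=dT+O(1)$.

For $\tau$ in the interior of $P$, we have $a(T\tau)y=(1+o(1))a(T\tau)z$. Since $P\subset \Delta$, formulas (8) and (10) show that every limit of the resulting periodic measures dominates
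$$\frac{\mu^\natural}{\operatorname{vol}(d\Delta)}=d!\,d^{2-2d}\mu^\natural.$$
Also $\mu^\natural\ge\mu/J$, which gives the second bound.

It remains to see that infinitely many distinct orbits occur. The first coordinate of each vector of $a(L\rho^\vee)y$ is a multiple of $k^{(d-1)/2-1/d}$, which tends to infinity. Since $\rho^\vee\in\Delta$, formula (2) shows that the orbits contain points tending to infinity. So each orbit occurs only for bounded $T$. ∎

### 5.2. A random divergent orbit

Fix real numbers $\beta_1,\dots,\beta_d$ with $\beta_1\ge2$ and $\beta_{i+1}\ge\beta_i+1$. Their sum $\kappa$ can be any number at least $d(d+3)/2$. Put
$$\Sigma=\{\tau\in\mathfrak a:\tau_i<\beta_i\text{ for all }i\}.$$
Then $P\subset\Sigma$ and $\operatorname{vol}\Sigma=\kappa^{d-1}/(d-1)!$. For large $T$, put $\varepsilon=e^{-T}$ and $N_i=e^{\beta_iT}$.

Choose $z=g\mathbb Z^d$ at random with law $\mu$, where $g\in \mathrm{SL}_d(\mathbb R)$ depends measurably on $z$. The set
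$$\{Bg:\ 1\le B_{ii}\le2,\ |B_{ij}|\le\varepsilon\text{ for }i\ne j\}$$
is a product of parallelepipeds $\mathcal B_1\times\dots\times\mathcal B_d$, one for each row. Its matrices have determinant comparable to $1$.

Given $g$, choose rows $v_i$ independently and uniformly from $\mathcal B_i\cap N_i^{-1}\mathbb Z^d$. Since $\varepsilon N_i\to\infty$, these sets are nonempty with probability tending to one, and we ignore the complementary event. Let $M$ be the resulting matrix and $y=[M]$.

Define $y^{(i)}$ in the same way, except that $v_i$ is Lebesgue-uniform in $\mathcal B_i$. Adding $s\varepsilon v_j$ to $v_i$ translates $\mathcal B_i$ by a fraction $O(|s|)$ of each side. Hence, for $j\ne i$,
$$\text{the laws of }y^{(i)}\text{ and }u_{ij}(s\varepsilon)y^{(i)}\text{ differ by }O(|s|)\text{ in total variation.}\tag{11}$$

Call $i$ *free at* $\tau$ if $\tau_i<\beta_i$ and $\tau_j<\beta_i-1$ for all $j\ne i$.

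**Lemma 5.1.** *If $i$ is free at $\tau$ and $f\in C_c(X_d)$, then*
$$\mathbb E f(a(T\tau)y)-\mathbb E f(a(T\tau)y^{(i)})\to0\qquad(T\to\infty).$$

*Proof.* By dominated convergence we may fix $g$. We also condition on the rows $v_j$ with $j\ne i$; the estimates below are uniform in them.

We use an elementary counting fact. If a convex body contains a translate of $R\Pi$, where $R\ge1$ and $\Pi$ is a fundamental parallelepiped of a lattice, then its number of lattice points is $1+O(1/R)$ times its volume divided by $\operatorname{vol}\Pi$.

Put $t=T\tau$, $\theta_i=1$, and $\theta_j=\min(\varepsilon,e^{t_j-t_i})$ for $j\ne i$. Let $g_i$ be the $i$-th row of $g$, and write the variable row as
$$\rho\Big(g_i+\sum_{j\ne i}\xi_jv_j\Big).$$
On $\mathcal B_i$, the coordinate $\rho$ is comparable to $1$. Cut by a grid of mesh $1/T$ in $\rho$ and mesh $\theta_j/T$ in $\xi_j$. The cells are convex subsets of the row space.

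Consider a cell meeting $\mathcal B_i$, and a point $v_i$ of the intersection. In the basis $v_1,\dots,v_d$, the cell contains a box, and is contained in a box, whose $j$-th side is comparable to $\theta_j/T$. This has two consequences.

First, moving within the cell multiplies $a(t)M$ on the left by $1+O(1/T)$. So $f(a(t)[M])$ oscillates by $o(1)$ on the cell.

Second, the cells meeting $\partial\mathcal B_i$ lie between the dilates of $\mathcal B_i$ about its centre by factors $1\pm O(1/T)$. Apply the counting fact to these dilates, using $\varepsilon N_i\to\infty$. The boundary cells thus carry a proportion $o(1)$ of both the volume and the lattice points. Also, $\mathcal B_i$ contains $(1+o(1))N_i^d\operatorname{vol}\mathcal B_i$ lattice points.

It remains to count the lattice points in an interior cell on which $f(a(t)[M])$ is not identically zero. Choose $v_i$ in the cell with $a(t)[M]\in\operatorname{supp}f$. There is $\gamma\in\mathrm{SL}_d(\mathbb Z)$ such that $a(t)M\gamma$ has bounded inverse. The rows of $\gamma^{-1}$ then have the form $\sum_jO(e^{t_j})v_j$. So $N_i^{-1}\mathbb Z^d$ has a basis whose $j$-th coordinates are $O(e^{t_j}/N_i)$.

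Because $i$ is free, $e^{t_j}/N_i=o(\theta_j/T)$ for every $j$. By the counting fact, the number of lattice points in the cell is $(1+o(1))N_i^d$ times its volume. Summing over the cells proves the lemma. ∎

### 5.3. No loss of mass inside $\Sigma$

Let $\mathbf e_i$ denote the standard basis of $\mathbb R^d$. A *move* from $\tau$ to $\tau'$ means that, for some $i\ne j$:

- $\tau-\tau'$ is a positive multiple of $\mathbf e_i-\mathbf e_j$;
- $\tau_i'-\tau_j'\ge1$;
- $i$ is free at both $\tau$ and $\tau'$.

**Lemma 5.2.** *Every $\tau\in\Sigma\setminus P$ can be brought into $P$ by finitely many moves.*

*Proof.* By continuity, there is $c$ such that truncating all coordinates of $\tau$ to $[c,c+1]$ gives a vector $\tau^*$ of sum zero. Then $\tau^*\in P$, so $\tau^*\ne\tau$. Hence $\tau$ has coordinates both above $c+1$ and below $c$. This forces $c<0$.

Take the largest $i$ whose coordinate exceeds $c+1$, and any $j$ whose coordinate is below $c$. Lower the former and raise the latter until one of them reaches $[c,c+1]$. Repeating this reaches $\tau^*$ in at most $d$ steps.

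During a step we stay in $\Sigma$, and the two moving coordinates differ by at least $1$. Coordinates of index $l>i$ are at most $c+1<1\le\beta_i-1$. Those of index $l<i$ are less than $\beta_l\le\beta_i-1$. So $i$ is free throughout the step. ∎

Call a family of random lattices $x_T$ *tight* if, for every $\eta>0$, some compact set contains $x_T$ with probability at least $1-\eta$ for all large $T$.

**Lemma 5.3.** *For every $\tau\in\Sigma$, the family $a(T\tau)y$ is tight.*

*Proof.* We use the following case of [KM, Theorem 5.2]. Let $\phi:[0,\delta]\to \mathrm{SL}_d(\mathbb R)$ have entries that are affine in $s$, and let $0<\rho\leq 1/d$. Suppose that $\sup_s\|\phi(s)w\|\ge\rho$ for all nonzero $w\in\bigwedge^l\mathbb Z^d$ and all $l$. Then the proportion of $s$ for which $\phi(s)\mathbb Z^d$ has a nonzero vector shorter than $\eta$ is $O((\eta/\rho)^\alpha)$. Here $\alpha>0$ and the implied constant depend only on $d$.

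This has the following consequence.

> **(ND)** Fix $\delta>0$ and a compact $\mathcal K\subset X_d$, and let $s$ be uniform in $[0,\delta]$. The laws of $a(R(\mathbf e_i-\mathbf e_j))u_{ij}(s)x$, for $R\ge0$ and $x\in\mathcal K$, are uniformly tight.

Indeed, under the $(i,j)$ copy of $\mathrm{SL}_2$, each $\bigwedge^l\mathbb R^d$ is a sum of trivial and standard representations. In a standard one, the expanded coordinate of $u_{ij}(s)(w_1,w_2)$ is $w_1+sw_2$. Its maximal size on $[0,\delta]$ is $\gg_\delta\|(w_1,w_2)\|$. So the hypothesis holds with $\rho$ depending only on $\delta$ and $\mathcal K$.

If $\tau\in P$, then $a(T\tau)Ba(-T\tau)$ is bounded and has determinant comparable to $1$. Since $a(T\tau)z$ has law $\mu$, the lemma holds on $P$. By Lemma 5.2, it suffices to consider a move from $\tau$ to $\tau'$ and deduce tightness at $\tau$ from tightness at $\tau'$.

By Lemma 5.1, $a(T\tau')y^{(i)}$ is tight. Take $s$ independent and uniform in $[0,\delta]$. By (ND), the family
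$$a(T(\tau-\tau'))\,u_{ij}(s)\,a(T\tau')y^{(i)}=a(T\tau)\,u_{ij}\big(se^{-T(\tau_i'-\tau_j')}\big)y^{(i)}$$
is tight. By (11) and $\tau_i'-\tau_j'\ge1$, its law is within $O(\delta)$ of the law of $a(T\tau)y^{(i)}$. Since $\delta$ is arbitrary, $a(T\tau)y^{(i)}$ is tight. By Lemma 5.1, so is $a(T\tau)y$. ∎

### 5.4. Proof of (a)

Let $d\ge3$ be prime. By [EKL, Corollary 1.4], an $A$-ergodic probability measure on $X_d$ with positive entropy for some element of $A$ equals $m$.

It follows that $m$ is the only probability measure invariant under $A$ and a root group $U=u_{ij}(\mathbb R)$. Indeed, the $AU$-ergodic components of such a measure are $A$-ergodic by Mautner's lemma. Invariance under $U$ gives them positive entropy for any element of $A$ that expands $U$ [EL, Theorem 7.9].

We describe the orbit of $y$ in three regions.

**On $P$.** For interior $\tau$, the off-diagonal entries of $a(T\tau)Ba(-T\tau)$ tend to $0$. So $a(T\tau)y=(1+o(1))\,a(T\tau+t_B)z$, where $t_B$ is bounded and independent of $\tau$. By (10),
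$$\int_P\delta_{a(T\tau)y}\,d\tau\to\mu\quad\text{in probability.}$$

**On $\Sigma\setminus P$.** By Lemma 5.2, each point of this open set has a free index $i$ and an index $j$ with $\tau_i-\tau_j>1$. These conditions are open. Let $Q\subset\Sigma\setminus P$ be a cube on which one such pair works, and average the laws of $a(T\tau)y$ over $\tau\in Q$.

Any limit of these averages is $A$-invariant, because $TQ$ is a Følner family. It is $u_{ij}(\mathbb R)$-invariant by (11) and Lemma 5.1. It is a probability measure by Lemma 5.3 and Fatou's lemma. So it equals $m$.

Up to a null set, $\Sigma\setminus P$ is a countable disjoint union of such cubes. Hence the random probability measures
$$\omega_T=\frac1{\operatorname{vol}(\Sigma\setminus P)}\int_{\Sigma\setminus P}\delta_{a(T\tau)y}\,d\tau$$
satisfy $\mathbb E\omega_T\to m$. Consider any limit of their laws, on the compact space of measures of mass at most one. It is concentrated on $A$-invariant measures and has barycentre $m$. Since $m$ is an ergodic probability measure, this limit law is the point mass at $m$. So $\omega_T\to m$ in probability.

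**Outside $\overline\Sigma$.** Here $\tau_i>\beta_i$ for some $i$. The $i$-th coordinate of every vector of $a(T\tau)y$ is a multiple of a number comparable to $e^{T(\tau_i-\beta_i)}$. So $a(T\tau)y\to\infty$.

We can therefore choose realizations of $y$, along a sequence $T\to\infty$, such that for every bounded measurable $\mathcal R\supset\Sigma$,
$$\int_{\mathcal R}\delta_{a(T\tau)y}\,d\tau\to\mu+(\operatorname{vol}\Sigma-1)\,m.\tag{12}$$

The matrix $M'=\operatorname{diag}(N_i)M$ is integral, with determinant comparable to $e^{\kappa T}$. We have $[M']=a(T\tau^0)y$, where $\tau^0_i=\beta_i-\kappa/d$. Moreover,
$$\Sigma-\tau^0=\{\tau\in\mathfrak a:\tau_i<\kappa/d\text{ for all }i\}\subset\kappa\Delta.$$

Given $\kappa'\ge\kappa$, choose multiples $k$ of $\det M'$ with $(\log k)/T\to\kappa'$. Apply (8) to $[M']$, and use (12) with $\mathcal R=\tau^0+\kappa'\Delta$. The periodic measures converge to
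$$\frac{\mu^\natural+(\operatorname{vol}\Sigma-1)m}{\operatorname{vol}(\kappa'\Delta)}=c\,\big(p\,\mu^\natural+(1-p)\,m\big),$$
where
$$p=\frac{(d-1)!}{\kappa^{d-1}},\qquad c=\Big(\frac\kappa{\kappa'}\Big)^{d-1}d^{2-d}.$$
Since $c<1$, each compact orbit occurs only finitely often. As $\kappa'\ge\kappa\ge d(d+3)/2$ vary, we obtain all the stated pairs with $c,p>0$. The remaining pairs follow because $\mathcal M_d$ is closed. ∎
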